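\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbf R}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}

\title[A short proof of measurable rigidity]
{A short proof of measurable rigidity on\\ infinite measure homogeneous spaces}
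\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Furman's theorems on the measurable isomorphisms,
quotients and joinings of discrete group actions on infinite measure
homogeneous spaces $G/H$. One application of Fubini's theorem on a Bruhat cell
handles both lattices in semi-simple groups and infinite covolume subgroups of
rank one groups. To compare actions of two different rank one groups, we
realize the space of horospheres as a cone in an exterior power of the Lie
algebra, and show that a joining produces a linear map between the two cones.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Results}

A lattice in $\SL_2(\bR)$ acts ergodically on the plane and preserves its
infinite area. Shalom and Steger found that this action, regarded only as a
measurable one, remembers the linear structure.

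\begin{thm}[Shalom--Steger, \cite{SS}]
Suppose that $\tau:\Gamma_1\to\Gamma_2$ is an isomorphism between lattices of
$\SL_2(\bR)$, and that $T$ is a measure class preserving bijection of $\bR^2$
with $T(\gamma x)=\gamma^\tau T(x)$ a.e. Then $T$ agrees a.e.\ with a linear
map, and $\tau$ is conjugation by this map.
\end{thm}

This is a counterpart of Ratner's rigidity theorems for horocycle flows (see
\cite{Ratner}). Furman \cite{Furman} extended it to quotients and joinings, to
all semi-simple groups and, in rank one, to subgroups of infinite covolume. We
give a short proof of his four main theorems, stated below as
Theorems~\ref{T:A}--\ref{T:D}. It uses only basic measure theory and the
textbook structure theory of semi-simple groups.

All measure spaces are standard and $\sigma$-finite, and maps between them are
measurable and considered modulo null sets.

\begin{defns}
Let a countable group $\Gamma$ act on $(X_1,m_1)$ and $(X_2,m_2)$, preserving
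the measures. An equivariant map $X_1\to X_2$ is a \emph{quotient map} if it
sends $m_1$ to $c\,m_2$ with $0<c<\infty$, and an \emph{isomorphism} if it is
also invertible. The isomorphisms of an action with itself form its
\emph{centralizer}. A \emph{joining} is a $\Gamma$-invariant measure on
$X_1\times X_2$ for which both coordinate projections are quotient maps. If
$\Gamma_i$ acts on $X_i$ and $\tau:\Gamma_1\to\Gamma_2$ is an isomorphism, the
\emph{$\tau$-twisted} notions are obtained by letting $\gamma\in\Gamma_1$ act
on $X_2$ as $\gamma^\tau$.
\end{defns}

The theorems say that the following examples are the only ones.

\begin{exmp}[Algebraic Isomorphisms, Quotients and Joinings]
Consider closed unimodular subgroups of a unimodular group $G$, and give each
$G/H$ its invariant measure $m_{G/H}$. If $H_1=qH_2q^{-1}$, then
$gH_1\mapsto gqH_2$ is an isomorphism. If $H$ is cocompact in $H'$, then
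$gH\mapsto gH'$ is a quotient map. If $\check H$ is cocompact in both $H_1$
and $qH_2q^{-1}$, then
\begin{equation}\label{e:mq}
 \bar m_q=\int_{G/\check H}\delta_{gH_1}\otimes\delta_{gqH_2}\,
 dm_{G/\check H}(g\check H)
\end{equation}
is a joining of $G/H_1$ with $G/H_2$.
\end{exmp}

\subsection*{Real groups of rank one}
By a \emph{rank one group} we mean a connected simple Lie group $G$ of real
rank one with trivial center. Fix an Iwasawa decomposition $G=KAN$, let $M$ be
the centralizer of $A$ in $K$, and put
\[
 Q=P=MAN,\qquad \check H=N,\qquad \hat H=MN .
\]
A closed subgroup $H$ with $\check H<H<\hat H$ is called \emph{suitable}.
Inclusions need not be strict.

\begin{mthm}[{\bf Rank One: a Single Action}]\label{T:A}
Let $H$ be a suitable subgroup of a rank one group $G$, and let $\Gamma<G$ be
discrete and ergodic on $G/N$. For the action of $\Gamma$ on $G/H$:
\begin{enumerate}
\item every element of the centralizer is $gH\mapsto gqH$, where $q\in Q$
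normalizes $H$;
\item every quotient is, up to an isomorphism of the target, the projection
$G/H\to G/H'$ for a closed subgroup $H<H'<\hat H$;
\item every ergodic self joining is a multiple of some $\bar m_q$, $q\in Q$.
Thus it is the image of the graph of $g\check H\mapsto gq\check H$, and it
descends to the graph of $g\hat H\mapsto gq\hat H$.
\end{enumerate}
\end{mthm}

\begin{defn}
A discrete subgroup of a rank one group satisfies (E2) if it is ergodic on
$G/P\times G/P$ for the Lebesgue measure class.
\end{defn}

\begin{mthm}[{\bf Rank One: Two Actions}]\label{T:B}
For $i=1,2$ let $H_i$ be a suitable subgroup of a rank one group $G_i$, and
let $\Gamma_i<G_i$ be a discrete subgroup which satisfies {\rm (E2)} and is
ergodic on $G_i/N_i$. Let $\tau:\Gamma_1\to\Gamma_2$ be an isomorphism, and
$\bar m$ an ergodic $\tau$-twisted joining of $G_1/H_1$ with $G_2/H_2$. Then
there is $b\in G_2$ such that:
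\begin{enumerate}
\item $\tau$ extends to an isomorphism $G_1\to G_2$, and
$N_1^\tau=bN_2b^{-1}$;
\item $\bar m$ descends to the graph of the isomorphism
$g\hat H_1\mapsto g^\tau b\hat H_2$;
\item if $\bar m$ is the graph of an isomorphism $T$, then
$H_1^\tau=bH_2b^{-1}$ and $T(gH_1)=g^\tau bH_2$ a.e.
\end{enumerate}
\end{mthm}

\subsection*{General semi-simple groups}
By a \emph{semi-simple group} we mean a finite product
$G=\prod\mathbf G_\alpha(k_\alpha)$, where $\mathbf G_\alpha$ is a connected
semi-simple algebraic group over a local field $k_\alpha$ of characteristic
zero. Fix a minimal parabolic subgroup $P<G$, with unipotent radical $N$.

\begin{defn}[Suitable subgroups]
Let $Q=\prod\mathbf Q_\alpha(k_\alpha)$ be a parabolic subgroup containing
$P$. Let $\mathbf S_\alpha$ be the product of the isotropic almost simple
factors of a Levi subgroup of $\mathbf Q_\alpha$, and put
\[
 \check H=\prod\big(\mathbf S_\alpha\ltimes R_u(\mathbf Q_\alpha)\big)(k_\alpha).
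\]
Let $\hat H<Q$ be the preimage of the maximal compact subgroup of the torus
$\prod(\mathbf Q_\alpha/[\mathbf Q_\alpha,\mathbf Q_\alpha])(k_\alpha)$.
The closed subgroups $\check H<H<\hat H$ are the \emph{suitable} subgroups
associated to $Q$.
\end{defn}

For instance, $k^n\setminus\{0\}$ is the quotient of $\SL_n(k)$ by a suitable
subgroup.

\begin{mthm}[{\bf General Case: a Single Action}]\label{T:C}
Let $H$ be a suitable subgroup of a semi-simple group $G$, associated to $Q$,
and let $\Gamma<G$ be a lattice, ergodic on $G/\check H$. Then conclusions
{\rm (1)--(3)} of Theorem~\ref{T:A} hold for the action of $\Gamma$ on $G/H$.
\end{mthm}

\begin{mthm}[{\bf General Case: Two Actions}]\label{T:D}
Let $H_1,H_2$ be suitable subgroups of a semi-simple group $G$, associated to
$Q_1,Q_2$, and let $\Gamma<G$ be a lattice, ergodic on $G/\check H_1$. If the
actions on $G/H_1$ and $G/H_2$ have a joining, then $Q_1=Q_2=:Q$, so the two
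spaces share the extension $G/\check H$ and the quotient $G/\hat H$. Moreover:
\begin{enumerate}
\item every ergodic joining is a multiple of some $\bar m_q$, $q\in Q$; thus
it is the image of the graph of $g\check H\mapsto gq\check H$ and descends to
the graph of $g\hat H\mapsto gq\hat H$;
\item every isomorphism is $gH_1\mapsto gqH_2$, with $q\in Q$ and
$H_1=qH_2q^{-1}$.
\end{enumerate}
\end{mthm}

\begin{rem}
These statements follow the arXiv version of \cite{Furman}, with three points
made explicit.

(a) Centralizers and self joinings in Theorems~\ref{T:A} and \ref{T:C} are
untwisted, as they are in the proofs in \cite{Furman}.

(b) The element $b$ and the requirement $P<Q$ reflect the choice of base
points. Moving the base point of $G_2/H_2$ to $bH_2$ gives $N_1^\tau=N_2$ in
(1) and $H_1^\tau=H_2$ in (3), as in \cite{Furman}.

(c) Ergodicity on $G/\check H$ is not displayed in Furman's statements of
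Theorems~\ref{T:C} and \ref{T:D}, but his proof uses it. By the Howe--Moore
theorem it holds for every lattice if, for example, the $\mathbf G_\alpha$ are
simply connected without anisotropic factors. In general it cannot be dropped,
or even replaced by ergodicity on $G/H$. Indeed, let $G=\SO(4,1)$, let
$\Gamma$ be a lattice in the identity component $G^\circ$, and let
$H=\{1,r\}N$, where $r\in M\cong\mathrm O(3)$ is a reflection in a plane. Then
$\Gamma$ is ergodic on $G/H=G^\circ/N$. Right translation of $G^\circ/N$ by
$k\in\SO(3)$ commutes with $\Gamma$, but it commutes with $G$ only if $kr=rk$.
\end{rem}

\subsection*{Earlier proofs}
The \emph{alignment property} (Lemma~\ref{L:align}) is Furman's notion, and
the plan of proving Theorem~\ref{T:B} through a boundary map is also his. He
proves alignment by two separate arguments, one for horospheres and one for
lattices, each combining Luzin's theorem with an analysis of recurrent
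sequences. His deduction of the theorems goes through joinings of principal
bundles, idempotent measures, averaging over amenable groups, strongly almost
transitive actions and cross-ratios. It ends with the fact that cross-ratio
preserving maps come from isometries (see Bourdon \cite{Bourdon}). None of
these tools is needed below. We do not discuss the extension to variable
curvature in \cite[\S6]{Furman}.

Bader, Furman, Gorodnik and Weiss \cite{BFGW} reproved and greatly generalized
most of the results on lattices, for algebraic $H$. Their proof is short when
$H$ has no compact algebraic quotient, and otherwise rests on a relative Borel
density theorem. Two of their devices appear here: the passage from $\mu_{gH}$
to $g^{-1}\mu_{gH}$, which is their Frobenius reciprocity, and the study of a
quotient through its fiber measures. In their short case our argument is close
to theirs, with inequality \eqref{e:key} in place of Borel density. It applies
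equally to all suitable $H$, algebraic or not, and to the infinite covolume
groups of Theorem~\ref{T:A}.

The largest saving is in Theorem~\ref{T:B}. The boundary map comes directly
from alignment. That such a map forces $\tau$ to extend
(Proposition~\ref{P:extend}) is a form of the rigidity theorem of Sullivan
\cite{Sullivan} and Yue \cite{Yue}; see \cite{KimOh} for another approach. We
prove it by linear algebra. The model is the plane: if $T$ is equivariant and
commutes with scalars, then $\det(Tx,Ty)/\det(x,y)$ is an invariant function
of two lines, hence constant, and so $T$ is linear. This use of (E2) is
Sullivan's idea, and recovering a linear map from inner products is familiar
for the Lorentz light cone (see, e.g., \cite{CraneShort}). What makes the
argument work for any two rank one groups is the choice of a cone on which the
invariant measure is homogeneous of degree one.

\subsection*{Organization of the paper}
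Section~\ref{S:prelim} lists the standard facts that we use.
Section~\ref{S:align} proves alignment and describes equivariant families of
measures. Section~\ref{S:hor}, needed only for Theorem~\ref{T:B}, treats the
cone of horospheres. The four theorems are deduced in Section~\ref{S:proofs}.

\section{Preliminaries}\label{S:prelim}

\subsection{Disintegration}
Write $\sP(X)$ for the space of Borel probability measures on $X$. A quotient
map $p:(X,m)\to(Y,n)$ gives an essentially unique disintegration
\begin{equation}\label{e:quot}
 m=c\int_Y\lambda_y\,dn(y),\qquad \lambda_y\in\sP(X),\quad p_*\lambda_y=\delta_y .
\end{equation}
By uniqueness, $y\mapsto\lambda_y$ is equivariant. In particular, a joining
has the form
\begin{equation}\label{e:join}
 \bar m=c\int_{X_1}\delta_x\otimes\mu_x\,dm_1(x)
\end{equation}
for an equivariant map $\mu:X_1\to\sP(X_2)$, and likewise with the factors
exchanged.

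\subsection{Structure theory}
The following facts hold in both of our settings; see
\cite[\S\S20--21]{Borel} and \cite[Ch.~VI--VII]{Knapp}.
\begin{itemize}
\item[(S1)] The groups $\check H$ and $\hat H$ are unimodular, contain $N$ and
are normal in $Q$. One has $Q=P\check H$, the group $\hat H/\check H$ is
compact, and $Q/\hat H$ has no non-trivial compact subgroup.
\item[(S2)] (Bruhat decomposition.) The complement of $eQ$ in $G/Q$ is a
finite union of cells $U\xi$, where $U<N$ is a closed non-compact subgroup,
depending on the cell, and $u\mapsto u\xi$ is injective on $U$. In a rank one
group there is one such cell, and $U=N$.
\end{itemize}
Explicitly, $\xi=wQ$ and $U=N\cap wN^-w^{-1}$, where $N^-$ is opposite to $N$
and $w\neq e$ is shortest in its coset modulo the Weyl group of $Q$.

By (S1) the projections $G/\check H\to G/H\to G/\hat H$ are proper, so they
take invariant measures to invariant measures. Right translations by $\hat H$
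preserve $m_{G/\check H}$.

\section{The Alignment Property}\label{S:align}

In this section $\Gamma$ is either a lattice in a semi-simple group $G$, or a
discrete subgroup of a rank one group $G$ which is ergodic on $G/N$.

\begin{lem}[Alignment]\label{L:align}
If $\beta:G/N\to\sP(G/Q)$ is $\Gamma$-equivariant, then
$\beta_{gN}=\delta_{gQ}$ for a.e.\ $g$.
\end{lem}

\begin{proof}
Changing $\beta$ on an invariant null set, we may take it Borel and everywhere
equivariant. Fix a cell $U\xi$ as in (S2) and a compact set
$C=C^{-1}\subset U$. It suffices to show that the left $\Gamma$-invariant
function
\[
 f(g)=\beta_{gN}(gC\xi)
\]
vanishes a.e. For any $\eta\in G/Q$, the set $\{u\in U:\eta\in guC\xi\}$ is
empty or a left translate of $C$. Writing $|\cdot|$ for Haar measure on $U$,
we get from Fubini's theorem
\begin{equation}\label{e:key}
 \int_U f(gu)\,du=\int_U\beta_{gN}(guC\xi)\,du\le|C| .
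\end{equation}

If $\Gamma$ is a lattice, integrate \eqref{e:key} against the invariant
probability measure on $\Gamma\backslash G$. This gives
$|U|\int_{\Gamma\backslash G}f\le|C|$. Since $|U|=\infty$, we have $f=0$ a.e.

In the rank one case $U=N$. Choose a Borel set $D$ with
$G=\bigsqcup_{\gamma}\gamma D$, and put $\bar f(gN)=\int_N(1_Df)(gu)\,du$.
Then \eqref{e:key} reads
\[
 \sum_{\gamma\in\Gamma}\bar f(\gamma x)\le|C|\qquad(x\in G/N).
\]
A set of positive measure in $G/N$ contains infinitely many disjoint sets of
positive measure, and by ergodicity almost every orbit meets them all. Hence
$\{\bar f>\epsilon\}$ is null for each $\epsilon>0$. So
$\int_Df=\int_{G/N}\bar f=0$, and again $f=0$ a.e.
\end{proof}

\begin{prop}[Equivariant families of measures]\label{P:family}
Let $H_1,H_2$ be suitable subgroups associated to $Q_1,Q_2$, and let
$\mu:G/H_1\to\sP(G/H_2)$ be $\Gamma$-equivariant. Then $Q_1<Q_2$. If
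$Q_1=Q_2=Q$ and $\Gamma$ is ergodic on $G/\check H$, then there is an
$H_1$-invariant $\sigma\in\sP(Q/H_2)$ with
\[
 \mu_{gH_1}=g\sigma\qquad\text{for a.e.\ }g\in G.
\]
\end{prop}

\begin{proof}
The measures $F(g)=g^{-1}\mu_{gH_1}$ satisfy
\[
 F(\gamma gh)=h^{-1}F(g)\qquad(\gamma\in\Gamma,\ h\in H_1).
\]
Apply Lemma~\ref{L:align} to the image of $\mu_{gH_1}$ in $G/Q_2$. It shows
that $F(g)$ is carried by $Q_2/H_2$ for a.e.\ $g$. Given $h\in H_1$, the same
is then true of $F(gh)=h^{-1}F(g)$, which forces $h\in Q_2$. Thus
$Q_1=P\check H_1<Q_2$.

Suppose that $Q_1=Q_2=Q$. The group $\check H$ is normal in $Q$ and lies in
$H_2$, so it acts trivially on $Q/H_2$. Hence $F$ is a $\Gamma$-invariant
function on $G/\check H$. By ergodicity it is a.e.\ equal to a constant
$\sigma$, and the displayed identity shows that $H_1$ fixes $\sigma$.
\end{proof}

\section{The Cone of Horospheres}\label{S:hor}

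Let $G$ be a rank one group, let $\fg,\fn$ be the Lie algebras of $G,N$, and
put $d=\dim\fn$. Choose $0\ne v\in\bigwedge^d\fn$ and set
\[
 \hat X=Gv\subset\textstyle\bigwedge^d\fg,\qquad V=\operatorname{span}\hat X .
\]
The stabilizer of the line $\bR v$ is $P$, which acts on it by
$\chi(p)=\det(\Ad p|_\fn)$. The compact group $M$ is connected, since either
$K/M=S^d$ is simply connected, or $G=\PSL_2(\bR)$ and $M$ is trivial. So
$\chi$ is trivial on $MN$, and it maps $A$ isomorphically onto $\bR_{>0}$.

Consequently $\hat X\cong G/MN$ is a cone, and its space of rays is $B=G/P$.
We write $[x]$ for the ray of $x$, identify $B$ with $Kv$, and denote its
$K$-invariant probability measure by $\nu$. Haar measure on $G=KAN$ is
$\chi(a)\,dk\,da\,dn$ \cite[Ch.~VIII]{Knapp}. Putting $t=\chi(a)$, we find that
the invariant measure on $\hat X$ is, up to a constant,
\begin{equation}\label{e:polar}
 d\hat m(t\xi)=dt\,d\nu(\xi)\qquad(t>0,\ \xi\in B).
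\end{equation}
The Killing form induces a $G$-invariant symmetric bilinear form
$\ip{\cdot}{\cdot}$ on $\bigwedge^d\fg$.

\begin{lem}[The invariant form]\label{L:form}
This form is non-degenerate on $V$, and $\ip xy\neq0$ for all $x,y\in\hat X$
with $[x]\ne[y]$.
\end{lem}

\begin{proof}
For the Cartan involution $\theta$, the form $\ip{u}{\theta u}$ is definite.
If $w$ represents the non-trivial element of the Weyl group, then
$\theta\fn=\Ad(w)\fn$, so $\theta v$ is a multiple of $wv$. Hence
$\theta V=V$, which gives the first claim. Also $\ip v{wv}\ne0$, which gives
the second, because $G$ is transitive on pairs of distinct rays by (S2).
\end{proof}

The next lemma is a variant of Borel's density theorem, and its proof is in
the spirit of Furstenberg's \cite{Furstenberg}.

\begin{lem}[Density]\label{L:density}
Let $\Gamma<G$ satisfy {\rm (E2)}. In a finite dimensional real representation
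of $G$, every $\Gamma$-invariant subspace is $G$-invariant.
\end{lem}

\begin{proof}
Passing to an exterior power, assume that the subspace is a line $\ell$. The
pairs of distinct points of $B$ form the space $G/MA$, so by (E2) some set
$\Gamma gMA$ is dense in $G$. For $h$ outside this null set, write
$h=\lim\gamma_ngk_na_n$ with $\gamma_n\in\Gamma$, $k_n\in M$, $a_n\in A$.
Since $\Gamma$ is discrete, $a_n$ leaves every compact set. We have
\[
 h^{-1}\ell=\lim k_n^{-1}a_n^{-1}g^{-1}\ell .
\]
The group $A\cong\bR$ is diagonalizable with positive eigenvalues, so it fixes
every limit point of the lines $a_n^{-1}g^{-1}\ell$. As $M$ is compact and
commutes with $A$, the line $h^{-1}\ell$ is fixed by $A$ too. By continuity
this holds for all $h\in G$, and the groups $hAh^{-1}$ generate $G$.
\end{proof}

For the rest of the section let $G_i$, $\Gamma_i$ and $\tau$ be as in
Theorem~\ref{T:B}. A \emph{boundary map} is a measure class preserving
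bijection $\phi:B_1\to B_2$ with $\phi(\gamma\xi)=\gamma^\tau\phi(\xi)$ a.e.

\begin{lem}[Joinings give boundary maps]\label{L:boundary}
If $\hat X_1$ and $\hat X_2$ have a $\tau$-twisted joining $\bar m$, then
there is a boundary map.
\end{lem}

\begin{proof}
Write $\bar m$ as in \eqref{e:join}. Dilation by $s>0$ commutes with
$\Gamma_1$ and multiplies $\hat m_1$ by a constant, so
\[
 \int_{\hat X_1}\mu_x\otimes\mu_{sx}\,d\hat m_1(x)
\]
is a self joining of $\hat X_2$. Lemma~\ref{L:align}, applied to its
disintegration, shows that it is carried by the pairs $(y,y')$ with
$[y]=[y']$. Thus for a.e.\ $x$ the measures $\mu_x$ and $\mu_{sx}$ are carried
by one and the same ray. Since $s$ is arbitrary, Fubini's theorem shows that
this ray a.e.\ depends only on $[x]$. Call it $\phi[x]$. Then $\phi$ is
equivariant, and $[y]=\phi[x]$ for $\bar m$-a.e.\ $(x,y)$.

By symmetry there is a map $\psi$ with $[x]=\psi[y]$ for $\bar m$-a.e.\
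$(x,y)$. The image of $\bar m$ in $B_i$ has the same null sets as $\nu_i$. So
$\phi$ and $\psi$ preserve the measure classes and are mutually inverse.
\end{proof}

\begin{prop}[Boundary maps are linear]\label{P:extend}
Any boundary map $\phi$ is induced by a linear isomorphism $L:V_1\to V_2$, and
$g\mapsto LgL^{-1}$ is an isomorphism $G_1\to G_2$ extending $\tau$.
\end{prop}

\begin{proof}
\emph{Step 1: lifting to the cones.}
This is Maharam's construction \cite{Maharam}. A map $\hat X_1\to\hat X_2$
which covers $\phi$ and commutes with dilations has the form
\[
 T(t\xi)=tJ(\xi)^{-1}\phi(\xi),\qquad J:B_1\to\bR_{>0}.
\]
By \eqref{e:polar}, it takes $\hat m_1$ to $\hat m_2$ exactly when
$\phi_*(J\nu_1)=\nu_2$. By the Radon--Nikodym theorem there is a unique such
$T$. The map $(\gamma^\tau)^{-1}T\gamma$ has the same properties, so
$T\gamma=\gamma^\tau T$ for $\gamma\in\Gamma_1$.

\emph{Step 2: $T$ is linear.}
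By Lemma~\ref{L:form} the ratio $\ip{Tx}{Ty}/\ip xy$ is defined and non-zero
a.e. It depends only on $([x],[y])$ and is $\Gamma_1$-invariant. By (E2) there
is a constant $c\ne0$ with
\begin{equation}\label{e:gram}
 \ip{Tx}{Ty}=c\,\ip xy\qquad\text{for a.e.\ }(x,y).
\end{equation}
A conull subset of $\hat X_i$ is dense in $\hat X_i$, so it spans $V_i$. We
can therefore choose $y_1,\dots,y_r$, each satisfying \eqref{e:gram} for
a.e.\ $x$, such that the $Ty_j$ form a basis of $V_2$. Let
$e_1,\dots,e_r\in V_2$ be the dual basis for the form. Then for a.e.\ $x$
\[
 Tx=\sum_j\ip{Tx}{Ty_j}\,e_j=c\sum_j\ip x{y_j}\,e_j=:Lx .
\]
The linear map $L:V_1\to V_2$ is onto, since its image contains a conull
subset of $\hat X_2$. The identities $\ip{Lx}{Ly}=c\ip xy$ and
$L\gamma=\gamma^\tau L$ extend to all of $V_1$, and the first shows that $L$
is injective.

\emph{Step 3: $L$ conjugates $G_1$ onto $G_2$.}
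Being simple and center free, $G_i$ acts faithfully on $V_i$. Identify
$V_1=V_2=V$ by $L$. Then $G_1,G_2<\GL(V)$, and $\gamma^\tau=\gamma$ for all
$\gamma\in\Gamma_1$. The subspace $\fg_2\subset\End V$ is invariant under
conjugation by $\Gamma_1$, hence by $G_1$ (Lemma~\ref{L:density}). The same
holds with the indices exchanged. So $[\fg_1,\fg_2]\subset\fg_1\cap\fg_2$, and
this intersection is an ideal in both algebras. If it were zero, $G_1$ and
$G_2$ would commute, and the non-trivial group $\Gamma_1\subset G_1\cap G_2$
would be central in $G_1$. Hence $\fg_1=\fg_2$ by simplicity, and $G_1=G_2$.
\end{proof}

\section{Proofs of the Rigidity Theorems}\label{S:proofs}

\subsection*{Proof of Theorems~\ref{T:A}, \ref{T:C} and \ref{T:D}}
We treat the two settings together. In particular, we prove the conclusions of
Theorem~\ref{T:D} also for $G$ and $\Gamma$ as in Theorem~\ref{T:A}. Self
joinings and centralizers are the case $H_1=H_2$.

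\emph{Joinings.}
Let $\bar m$ be a joining of $G/H_1$ with $G/H_2$.
Proposition~\ref{P:family}, applied to its two disintegrations, gives
$Q_1=Q_2=Q$. It then gives $\mu_{gH_1}=g\sigma$ in \eqref{e:join}, that is,
\[
 \bar m=c\int_{Q/H_2}\bar m_q\,d\sigma(qH_2).
\]
For an $H_1$-invariant Borel set $E\subset Q/H_2$, the set
$\{(gH_1,gz):g\in G,\ z\in E\}$ is $\Gamma$-invariant, and it is $\bar m$-null
exactly when $\sigma(E)=0$. So if $\bar m$ is ergodic, then $\sigma$ is
ergodic for the compact group $H_1/\check H$, and is carried by a single
orbit. The substitution $g\mapsto gh$ in \eqref{e:mq} shows that
$\bar m_{hq}=\bar m_q$ for $h\in H_1$. Hence $\bar m=c\,\bar m_q$ for some
$q\in Q$.

\emph{Isomorphisms.}
The graph of an isomorphism $T$ carries a joining with $\mu_x=\delta_{Tx}$.
Here $\sigma$ is a point mass, so $T(gH_1)=gqH_2$ a.e., with $q\in Q$ and
$H_1<qH_2q^{-1}$. In the same way $T^{-1}$ agrees a.e.\ with a $G$-map. These
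two $G$-maps are mutually inverse a.e., hence everywhere. Therefore
$H_1=qH_2q^{-1}$.

\emph{Quotients.}
Let $p:G/H\to Y$ be a quotient map, with fiber measures $\lambda_y$ as in
\eqref{e:quot}. By Proposition~\ref{P:family},
\[
 \lambda_{p(gH)}=g\sigma\quad\text{a.e.},\qquad\sigma\in\sP(Q/H).
\]
The stabilizer $H'$ of $\sigma$ in $G$ is closed, and $H<H'<Q$. The
equivariant map $y\mapsto\lambda_y$ is injective, because
$p_*\lambda_y=\delta_y$. It therefore identifies $Y$ with the orbit
$G\sigma=G/H'$, and $p$ with $gH\mapsto gH'$.

It remains to see that $H'<\hat H$. Push $\sigma$ to the group $Q/\hat H$, and
take a compact set $C$ of measure greater than $1/2$. Every translate of $C$
by an element of $H'$ meets $C$, so the image of $H'$ lies in the compact set
$CC^{-1}$. By (S1) this image is trivial. \qed

\subsection*{Proof of Theorem~\ref{T:B}}
The image of $\bar m$ in $\hat X_1\times\hat X_2$ is a $\tau$-twisted joining.
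By Lemma~\ref{L:boundary} and Proposition~\ref{P:extend}, $\tau$ extends to an
isomorphism $G_1\to G_2$. Use it to identify both groups with one group $G$,
and $\Gamma_1$ with $\Gamma_2$.

Minimal parabolic subgroups are conjugate, so some $b_0\in G$ conjugates
$P_2$, $N_2$, $\hat H_2$ to $P_1$, $N_1$, $\hat H_1$. Then
$H_2'=b_0H_2b_0^{-1}$ is a suitable subgroup associated to $P_1$, and
$gH_2'\mapsto gb_0H_2$ identifies $G/H_2'$ with $G/H_2$. Now $\bar m$ is an
untwisted ergodic joining of $G/H_1$ with $G/H_2'$. By the preceding proof it
is a multiple of $\bar m_q$ for some $q\in P_1$. If it is the graph of an
isomorphism $T$, then $T(gH_1)=gqH_2'$ and $H_1=qH_2'q^{-1}$. Assertions
(1)--(3) follow with $b=qb_0$. \qed

\end{document}
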